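\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\p}{\mathbb{P}}

\title{Counting strong orientations and approximating\\ the Tutte polynomial on graphs that percolate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of a graph $G$ independently with probability $p$, and suppose that any two given vertices remain connected with probability at least $1-\delta$. We prove that if $|y|>1/(1-p)$ and $\delta=\delta(p,x,y)$ is a small constant, then the Tutte polynomial $T(G;x,y)$ is nonzero and has a deterministic fully polynomial time approximation scheme. This covers strong orientations, nowhere-zero flows, network reliability and the low temperature Potts model. Nothing is assumed about maximum degree, expansion or geometry. The threshold $1/(1-p)$ is sharp: below it, at rational points with $|y|>1$ and $(x-1)(y-1)>0$, these graphs are as hard as arbitrary graphs. We also show that the hypothesis holds whenever the isoperimetric profile $\phi$ of $G$ makes $\sum_j 1/\phi(2^j)$ small, and that this summability condition is sharp as well.\\

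\noindent\textbf{Key words.} strong orientations, Tutte polynomial, approximate counting, percolation, isoperimetry\\

\noindent\textbf{AMS subject classifications.} 05C20, 05C31, 05C40, 60K35, 68W25
\end{abstract}

\section{Introduction}

By Robbins' theorem \cite{robbins}, a connected graph has a strongly connected orientation exactly when it has no bridge. The number of these \emph{strong orientations} is the value $T(G;0,2)$ of the Tutte polynomial \cite{vergnas}, and it is $\#P$-hard to compute \cite{vertigan}. Other evaluations give the number of nowhere-zero $\mathbb Z_3$-flows (at $(0,-2)$), network reliability (on $x=1$), and the partition function of the $q$-state Potts model (on $(x-1)(y-1)=q$).

On general graphs, even approximating $T(G;x,y)$ is usually hard. Write $q=(x-1)(y-1)$ throughout. Goldberg and Jerrum showed that at rational points with $y<-1$ and $q\notin\{1,2\}$ there is no fully polynomial randomized approximation scheme (FPRAS) unless $\mathrm{NP}=\mathrm{RP}$ \cite{gj08}. They also showed that for $y>1$ and $q>2$ the problem is at least as hard as approximately counting independent sets in bipartite graphs \cite{gj12}, for which a recent algorithm takes time $\exp(\widetilde O(n^{1/3}))$ \cite{liuyin}. For strong orientations, Chen and Liu \cite{chenliu} recently found an FPRAS on all graphs. We know of no deterministic counterpart.

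It is therefore natural to ask how well connected a graph must be for its Tutte polynomial to become easy. Alon, Frieze and Welsh \cite{afw} gave randomized schemes for graphs of linear minimum degree. Karger \cite{karger} treated $y>1$ for graphs with edge connectivity of order $\log n$. Aksoy and Horn \cite{ah} proved that almost all orientations are strong when the minimum degree is at least $(1+\alpha)\log_2n$ and the Cheeger constant is at least a suitable multiple of $\log\log n/\log n$. In these last two settings a single term dominates the answer. This fails for graphs of bounded degree, where the known algorithms for the low temperature Potts model use particular structure: expansion \cite{jkp}, lattice geometry \cite{hpr}, or a cycle space generated by short cycles \cite{huijben}. Closest to our work, Blanca and Gheissari \cite{bg} identified percolation as the relevant property. Under a strong form of supercriticality they obtained low temperature samplers on bounded degree graphs that are locally treelike or have at most stretched exponential growth.

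We show that a two-point percolation estimate suffices on every graph, and we determine the range of $|y|$ in which it does. Let $G_p$ be the random subgraph that keeps each edge independently with probability $p$. Call $G$ \emph{$(p,\delta)$-connected} if
\[
\p(u\text{ and }v\text{ lie in different components of }G_p)\le\delta\qquad\text{for all }u,v\in V(G).
\]
An \emph{FPTAS} for a complex quantity $T$ is a deterministic algorithm that outputs $\widehat T$ with $|\widehat T-T|\le\varepsilon|T|$ in time polynomial in the input size and $1/\varepsilon$. In statements about algorithms, $x$ and $y$ are fixed and have rational real and imaginary parts.

\begin{theorem}\label{main}
Let $0<p<1$, and let $x,y\in\mathbb C$ satisfy $|y|>1/(1-p)$. There is $\delta=\delta(p,x,y)>0$ such that, on the class of $(p,\delta)$-connected graphs, $T(G;x,y)$ is nonzero and has an FPTAS.

In particular, for each $p<1/2$ there is $\delta>0$ such that the numbers of strong orientations and of nowhere-zero $\mathbb Z_3$-flows of $(p,\delta)$-connected graphs have an FPTAS.
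\end{theorem}

The constant $\delta$ does not depend on the size of the graph, so the strong orientations may be an exponentially small fraction of all orientations. For large $|y|$, any positive connection probability is enough.

\begin{corollary}\label{lowtemp}
Given $p,c\in(0,1)$ and $q\in\mathbb C$, there is $y_0$ such that $T(G;x,y)$ is nonzero and has an FPTAS on $(p,1-c)$-connected graphs whenever $(x-1)(y-1)=q$ and $|y|\ge y_0$.
\end{corollary}

Our second theorem derives the hypothesis from isoperimetry. Let $\partial X$ be the set of edges with exactly one end in $X$. It is a \emph{bond} if $X$ and its complement are nonempty and induce connected subgraphs. For a connected graph on $n\ge2$ vertices put
\[
\phi(s)=\min\{|\partial X|: s\le|X|\le n/2\},\qquad I(G)=\sum_{j\ge0:\ 2^j\le n/2}\frac1{\phi(2^j)} .
\]
Thus $\lambda=\phi(1)$ is the edge connectivity, and $\lambda\ge1/I(G)$.

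\begin{theorem}\label{iso}
Let $\kappa=25I(G)+8(\ln\lambda)/\lambda$. For every vertex $v$ and integer $k$, at most $e^{\kappa k}$ sets $X\ni v$ with $|X|\le n/2$ have as their boundary a bond with $k$ edges. Consequently, any two vertices are disconnected in $G_p$ with probability at most $2\sum_{k\ge\lambda}(e^\kappa(1-p))^k$.
\end{theorem}

\begin{corollary}\label{cheeger}
Let $|y|>1$. There is $\gamma=\gamma(x,y)>0$ such that $T(G;x,y)$ is nonzero and has an FPTAS on graphs with $I(G)\le\gamma$. For a suitable $\xi=\xi(x,y)$, these include all simple graphs with minimum degree $d\ge2$ and Cheeger constant at least $\xi(\log_2d)/d^2$.
\end{corollary}

Corollary \ref{cheeger} contains all sufficiently large graphs considered in \cite{ah}, and it allows constant degree. Since $I(G)\le(\log_2n)/\lambda$, it also covers graphs whose edge connectivity is a large multiple of $\log n$. By Theorem \ref{iso}, Corollary \ref{lowtemp} applies to every class on which $I(G)$ is bounded. Examples are expanders, grids of dimension at least two, and graphs with $\phi(s)\ge(\log_2 2s)^{1.01}$.

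Section \ref{tools} collects notation and quoted results. Section \ref{discussion} shows that both hypotheses are sharp. Sections \ref{proof1} and \ref{proof2} prove the two theorems and their corollaries.

\section{Main Tools and Notation}\label{tools}

Graphs $G=(V,E)$ are connected, have $n$ vertices and $m$ edges, and may have loops and parallel edges. The Cheeger constant is $\Phi=\min_X|\partial X|/\min(\mathrm{vol}\,X,\mathrm{vol}(V\setminus X))$, where $\mathrm{vol}$ is the sum of degrees. For distinct vertices $u,v$, adjacent or not, $G/uv$ is obtained by identifying them and keeping every edge. A \emph{quotient} of $G$ is the result of a sequence of identifications. A quotient of a $(p,\delta)$-connected graph is $(p,\delta)$-connected.

Let $c(A)$ be the number of components of $(V,A)$, and define
\[
Z_G(q,z)=\sum_{A\subseteq E}(1-z)^{|A|}z^{|E\setminus A|}q^{c(A)-1}.
\]
The subset expansion of the Tutte polynomial reads
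\begin{equation}\label{tutte}
T(G;x,y)=y^m(y-1)^{1-n}Z_G(q,1/y).
\end{equation}
We have $Z_G(q,0)=1$, loops do not affect $Z_G$, and $Z$ is multiplicative when two graphs are glued at one vertex. For positive integers $q$, the Fortuin--Kasteleyn identity (see \cite{sokal}) says that
\begin{equation}\label{potts}
qZ_G(q,z)=\sum_{\sigma:V\to\{1,\dots,q\}}z^{|\{uv\in E:\ \sigma(u)\ne\sigma(v)\}|}.
\end{equation}

Let $Q$ be a connected graph with $r$ vertices, at most $M$ edges, and chromatic polynomial $\chi_Q$. Put $\bar\chi_Q(q)=\chi_Q(q)/q=\pm T(Q;1-q,0)$. The Tutte polynomial of $Q$ has degree at most $r-1$ in $x$, and its coefficients are nonnegative and sum to the number of spanning trees. Hence
\begin{equation}\label{chrom}
|\bar\chi_Q(q)|\le\binom M{r-1}(1+|q|)^{r-1}.
\end{equation}
We also use the standard bound $\sum_{i\le j}\binom Mi\le(eM/j)^j$ for real $0<j\le M$.

The algorithm uses Barvinok's interpolation method, which rests on the following estimate.

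\begin{lemma}[{\cite[Section 2.2]{barvinok}}]\label{taylor}
Let $P$ be a polynomial of degree at most $m$ with $P(0)=1$ and no zeros in $|z|\le\rho$. If $|z|=\alpha\rho$ with $\alpha<1$, then the Taylor polynomial of $\log P$ of degree $K$ differs from $\log P(z)$ by at most $m\alpha^{K+1}/(1-\alpha)$.
\end{lemma}

Finally, we need the theorem on important cuts. An \emph{$(S,S')$-cut} is an edge set separating the disjoint vertex sets $S$ and $S'$. Its \emph{$S$-side} consists of the vertices still reachable from $S$ after the cut is deleted.

\begin{lemma}[{\cite[Section 8.2]{cygan}}]\label{important}
In time $4^Km^{O(1)}$ one can list a family of inclusion-minimal $(S,S')$-cuts, each with at most $K$ edges, such that the $S$-side of every $(S,S')$-cut with at most $K$ edges is contained in the $S$-side of a listed cut.
\end{lemma}

\section{Discussion of Theorem \ref{main}}\label{discussion}

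We show that neither the threshold $1/(1-p)$ nor the summability condition behind Corollary \ref{cheeger} can be weakened. In this section $x,y$ are rational and $|y|>1$. Call a class of graphs \emph{universal at $(x,y)$} if an FPTAS (respectively, FPRAS) for $T(G;x,y)$ on the class yields one on all graphs. The hardness results of \cite{gj08,gj12} then apply to the class.

We use the series and parallel laws \cite[Section 4]{sokal}. Allow each edge its own parameter $z$. Two parallel edges act as one edge with parameter $z_1z_2$. Up to the factor $1+(q-1)z_1z_2$, two edges in series act as one edge with parameter $z$ given by
\[
g(z)=g(z_1)g(z_2),\qquad\text{where } g(z)=\frac{1-z}{1+(q-1)z}.
\]
Suppose $q>0$ and put $\mu=\min(q,1/q)$. Then $g$ is an involution of $[0,1]$, and $\mu z\le1-g(z)\le z/\mu$. So $L$ edges of parameter $z\in(0,1)$ in series have a parameter $z'\in(0,1)$ with
\begin{equation}\label{series}
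1-z'\le\mu^{-1}e^{-\mu Lz},\qquad z'\ge\tfrac12\mu^2\min(Lz,1).
\end{equation}

There is a constant $K$, depending on $(x,y)$, such that $Z_G(q,1/y)$ is either zero or of modulus at least $K^{-m}$, and $|\partial Z_G/\partial z|\le K^m$ on $[-1,1]$. Therefore, to decide whether $Z_G(q,1/y)$ vanishes and to approximate it with relative error $\varepsilon$, it suffices to approximate $Z_G(q,z')$ for some $z'$ with $|z'-1/y|\le\varepsilon K^{-2m}/10$. To prove a class universal, it is thus enough to do the following. Given a loopless $G$ and an integer $M$, replace every edge by a series-parallel network of size $(mM)^{O(1)}$, with parameter within $e^{-\Omega(M)}$ of $1/y$, so that the new graph belongs to the class.

\begin{example}\label{expath}
For even $t$, let $\Gamma$ be a path of $L=\lceil M|y|^t\rceil$ links, each consisting of $t$ parallel edges.
\end{example}

\begin{proposition}\label{sharp1}
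Suppose that $q>0$ or $(x,y)=(0,2)$. If $|y|<1/(1-p)$, then for every $\delta>0$ the $(p,\delta)$-connected graphs are universal at $(x,y)$.
\end{proposition}

\begin{proof}
If $q>0$, add a copy of $\Gamma$ in parallel with each edge of $G$. By \eqref{series}, its parameter is within $e^{-\Omega(M)}$ of $1$. If $(x,y)=(0,2)$, replace each edge by $\Gamma$ instead. Here $q=-1$ and $g(2^{-t})^L\ge(1+2^{-t})^L\ge2^M$, so the parameter of $\Gamma$ is within $2^{-M}$ of $1/2$.

In either case, percolation leaves the new graph connected unless some link loses all of its edges. This has probability at most $mL(1-p)^t\le2mM(|y|(1-p))^t$, which is below $\delta$ for some $t=O(\log(mM))$. For this $t$ the construction has polynomial size.
\end{proof}

For example, approximately counting nowhere-zero $\mathbb Z_3$-flows of $(p,\delta)$-connected graphs takes polynomial time for $p<1/2$ and small $\delta$, and is NP-hard for $p>1/2$ and every $\delta>0$. For strong orientations, an FPTAS for any $p>1/2$ would give one for all graphs. We do not settle that problem, nor the boundary case $|y|=1/(1-p)$.

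Next let $\psi$ be a nondecreasing function from the positive integers to themselves, with $\psi(s)$ computable in time $s^{O(1)}$. Suppose that for some constant $D\ge1$,
\[
\psi(s^2)\le D\psi(s)\quad\text{for all }s,\qquad\sum_j1/\psi(2^j)=\infty .
\]
For instance, $\psi(s)$ may be of order $\log s$ or $\log s\log\log s$, with an arbitrarily large constant. Put $s_i=2^{2^i}$. Since $\psi$ grows at most polylogarithmically, we can fix $h\ge2$ such that $4D^is_{i+1}\le s_{i+h-2}$ for all $i\ge0$, and $\psi(s^2)\le s$ for all $s\ge s_{h-1}$. Let $t_i$ be the least power of two with $t_i\ge2\psi(s_{i+h})$.

\begin{example}\label{exhier}
Let $\Gamma_0$ consist of $t_0$ parallel edges. Form $\Gamma_i$ by placing $t_i/t_{i-1}$ copies of $\Gamma_{i-1}$ in parallel, and then placing $s_i$ copies of the result in series.
\end{example}

\begin{proposition}\label{sharp2}
If $q>0$, the graphs with $\phi(s)\ge\psi(s)$ for all $s\le n/2$ are universal at $(x,y)$.
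\end{proposition}

\begin{proof}
We have $t_i/t_{i-1}\le2D$ and $t_i/t_0\le2D^i$. So $\Gamma_i$ has at most $4D^is_{i+1}\le s_{i+h-2}$ vertices. Its terminals are joined by $t_i$ edge-disjoint paths. Let $z_i$ be its parameter and let $B=\ln(2/\mu^2)$. By \eqref{series},
\[
\frac{\ln(1/z_i)}{t_i}\le\frac B{t_i}+\max\Big(0,\ \frac{\ln(1/z_{i-1})}{t_{i-1}}-\frac{\ln s_i}{t_i}\Big).
\]
Since $t_i\le4D^h\psi(s_i)$, Cauchy condensation gives $\sum_i(\ln s_i-B)/t_i=\infty$. The left side is nonnegative, so the maximum must be zero infinitely often, and then $z_i\ge e^{-B}$. For large $i$, the bound $z_{i-1}\ge e^{-B}$ gives $s_iz_{i-1}^{t_i/t_{i-1}}\ge s_ie^{-2DB}\ge1$. By \eqref{series} we then have $z_i\ge e^{-B}$ and $1-z_i\le e^{-\Omega(s_i)}$. Both therefore hold for all large $i$.

Take the least such $i$ with $s_i\ge\max(m,M)$, and add a copy of $\Gamma_i$ in parallel with each edge of $G$. It remains to check that $|\partial X|\ge\psi(|X|)$ whenever $X$ is the smaller side of a cut. Let $V_j$ be the set of terminals of copies of $\Gamma_j$, and let $j\le i$ be largest such that the cut splits $V_j$. Then $|\partial X|\ge t_j\ge\psi(s_{j+h})$, so we may assume $|X|>s_{j+h}$. This rules out $j=i$, as the whole graph has at most $s_is_{i+h-2}$ vertices. Hence one side of the cut avoids $V_{j+1}$. If this side meets $b$ copies of $\Gamma_{j+1}$, then $|\partial X|\ge b$ and $|X|\le bs_{j+h-1}$. It follows that $b>s_{j+h-1}$, and so $\psi(|X|)\le\psi(b^2)\le b$.
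\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

We show by induction that identifying two vertices $a,b$ barely changes $Z_G$. By \eqref{potts}, the difference $Z_G-Z_{G/ab}$ is a sum over colorings in which $a$ and $b$ differ. We sort these colorings with a decision tree that asks whether two vertices have the same color, until a complete system of boundaries between color classes has been found. What remains is the partition function of a quotient, to which induction applies.

The difficulty is that the pieces of a boundary can be far apart, while we can afford only $O(k)$ questions to find $k$ boundary edges. We choose the questions with a positive reference measure, in the spirit of the halving algorithm of learning theory \cite{littlestone}. That percolation forces an exponential bound on the number of cuts, in infinite graphs, was proved by Easo, Severo and Tassion \cite{est} by a different argument.

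Fix $p$, let $\delta\le1/50$, and let $G$ be $(p,\delta)$-connected. Put
\[
\theta=\frac{1-p}{1+p},\qquad C=\lceil42\ln(1/\theta)\rceil+7,\qquad\lambda_0=\frac{\ln\delta}{\ln(1-p)} .
\]
A cut with $j$ edges is absent from $G_p$ with probability $(1-p)^j$, so every cut has at least $\lambda_0$ edges.

For a quotient $H$ of $G$ and $A\subseteq E$, let $c_H(A)$ count the components of $(V(H),A)$, and set
\[
w_H(A)=(1-\theta)^{|A|}\theta^{|E\setminus A|}2^{c_H(A)-1},\qquad Y_H=\sum_Aw_H(A).
\]
Under the measure $w_H/Y_H$, each edge is present with conditional probability at least $(1-\theta)/(1+\theta)=p$, given all other edges. So this measure stochastically dominates $H_p$. Identifying $u$ and $v$ keeps the weight of $A$ if $A$ connects them, and halves it otherwise. Hence
\begin{equation}\label{Y}
Y_{H/uv}\ge(1-\delta)Y_H .
\end{equation}

\subsection*{Step 1: The decision tree}

\begin{definition}
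A \emph{state} $(H,Q,F)$ consists of a quotient $H$ of $G$, a set $Q$ of pairs of distinct vertices of $H$, and a set $F$ of edges, each of which joins a pair in $Q$. The vertices occurring in $Q$ are \emph{terminals}. A set $A\subseteq E$ is \emph{valid} if it connects no pair of $Q$ in $H$. The \emph{mass} $\Psi$ of the state is the sum of $w_H(A)$ over valid sets, and $f(u,v)$ is the fraction of this mass carried by sets that connect $u$ and $v$.
\end{definition}

The mass is positive because the empty set is valid. A state represents the colorings of $H$ in which each pair of $Q$ gets two different colors. A \emph{question} about distinct vertices $u,v$ has two answers. The answer \emph{same} leads to $(H/uv,Q,F)$, and is omitted if $uv\in Q$. The answer \emph{different} leads to $(H,Q\cup\{uv\},F)$. The new masses are at most
\begin{equation}\label{mass}
\tfrac12(1+f(u,v))\Psi\qquad\text{and}\qquad(1-f(u,v))\Psi ,
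\end{equation}
respectively.

Fix distinct vertices $a,b$ and start from $(G,\{ab\},\emptyset)$. At each state use the first of the following rules that applies, breaking ties in any fixed way.
\begin{enumerate}
\item If some pair has $1/2\le f(u,v)\le3/4$, ask about it. Both answers are \emph{surprises}.
\item If some edge $e=uv\notin F$ has $f(u,v)<1/2$, ask about $u,v$. The answer \emph{same} is a surprise. After the answer \emph{different}, also add $e$ to $F$.
\item If two terminals lie in one component of $H-F$, ask about them. The answer \emph{different} is a surprise.
\end{enumerate}
If no rule applies, the state is a leaf. The tree is finite, since each step either identifies two vertices or keeps $H$ and enlarges $Q$ or $F$.

Every surprise multiplies the mass by at most $7/8$. For Rules 1 and 2 this is immediate from \eqref{mass}. When Rule 1 does not apply, the relation $f(u,v)>3/4$ is transitive, because $f(u,v),f(v,w)>3/4$ gives $f(u,w)>1/2$. When Rule 2 does not apply either, the relation holds across every edge outside $F$. So the pair in Rule 3 has $f>3/4$, and \eqref{mass} applies again.

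Consider a leaf $\ell=(H,Q,F)$. Write $k=k_\ell=|F|$, and let $r$ be the number of components of $H-F$. Each component contains at most one terminal, and there are at least two terminals, so $r\ge2$. As $H$ is connected, each component contains an end of an edge of $F$, and hence exactly one terminal. Therefore $Q=Q_\ell$ is a connected graph on $r$ vertices, and
\begin{equation}\label{r}
k\ge\lambda_0,\qquad r\le k+1,\qquad r\le2k/\lambda_0 .
\end{equation}
Let $G_\ell$ be obtained from $H$ by identifying all terminals. It is a quotient of $G/ab$. Apart from loops, it consists of the components of $H-F$ glued at one vertex.

\begin{lemma}\label{identity}
$\displaystyle Z_G=Z_{G/ab}+\sum_\ell z^{k_\ell}\,\bar\chi_{Q_\ell}(q)\,Z_{G_\ell}$, where the sum is over the leaves.
\end{lemma}

\begin{proof}
The tree does not depend on $q$ or $z$, so both sides are polynomials, and it suffices to treat positive integers $q$. In \eqref{potts}, the colorings with $\sigma(a)=\sigma(b)$ contribute $qZ_{G/ab}$. The leaves partition the other colorings. At a leaf there are $\chi_Q(q)$ ways to color the terminals, and the edges of $F$ contribute $z^k$. Given the color of its terminal, a component $J$ of $H-F$ contributes $Z_J$. The product of these is $Z_{G_\ell}$. Now divide by $q$.
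\end{proof}

\begin{lemma}\label{depth}
If the path to a leaf $\ell$ has $N$ steps, then $N+1\le Ck_\ell$, and $G_\ell$ is obtained from $G$ by at most $N$ identifications.
\end{lemma}

\begin{proof}
Suppose the path has $s$ surprises and $t$ answers \emph{same} under Rule 3, so that $N=k+s+t$. Each of these $t$ steps removes a terminal, and each other step adds at most two. We start with two terminals and end with at least two. Thus $t\le2(k+s)$ and $N\le3(k+s)$. By \eqref{r}, the number of identifications is at most $s+t+r-1\le N$.

At the leaf, $A$ is valid exactly when it avoids $F$, and then $c_H(A)=c_{G_\ell}(A)+r-1$. So the leaf has mass $\theta^k2^{r-1}Y_{G_\ell}$. The initial mass is at most $Y_G$. By \eqref{Y},
\[
\theta^k(1-\delta)^{3(k+s)}\le(7/8)^s .
\]
Since $\ln(8/7)>0.133$ and $-3\ln(1-\delta)<0.061$, this gives $s\le(14\ln(1/\theta)+1)k$. Hence $N\le(C-1)k$.
\end{proof}

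\subsection*{Step 2: Counting the leaves}

Let $L_k$ be the number of leaves with $k_\ell=k$. Lemma \ref{depth} gives $L_k\le2^{Ck}$. The sharp threshold needs a better bound. Put
\[
\beta=\frac5{\lambda_0}+4C\sqrt\delta,\qquad\Lambda=(eC/\beta)^\beta .
\]
As $\delta\to0$ we have $\beta\to0$ and $\Lambda\to1$. Assume from now on that $\beta\le1$.

\begin{lemma}\label{leaves}
$L_k\le2\Lambda^k(1-p)^{-k}$.
\end{lemma}

\begin{proof}
Fix a leaf $\ell$ with $k_\ell=k$ and edge set $F$. For each question on its path, choose a preimage in $G$ of each of the two vertices asked about. These form a set $W$ of at most $2Ck$ vertices. Say that $A\subseteq E$ \emph{fits} $\ell$ if $A\cap F=\emptyset$ and at most $\beta k$ components of $(V,A)$ meet $W$.

We first show that the edge set $A$ of $G_p$ fits $\ell$ with probability at least $\frac12(1-p)^k$. Call a component of $(V,A\setminus F)$ \emph{poor} if it does not contain $a$ and is incident with at most $\lambda_0/2$ edges of $F$. At most $1+4k/\lambda_0\le5k/\lambda_0$ components are not poor. Given $A\setminus F$, a vertex in a poor component is disconnected from $a$ in $G_p$ with probability at least $(1-p)^{\lambda_0/2}=\sqrt\delta$. As $G$ is $(p,\delta)$-connected, each vertex lies in a poor component with probability at most $\sqrt\delta$. By Markov's inequality, with probability at least $1/2$ at most $4Ck\sqrt\delta$ vertices of $W$ do so. This event is independent of the event $A\cap F=\emptyset$, and together they imply that $A$ fits $\ell$.

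Next we show that a fixed $A$ fits at most $\Lambda^k$ leaves with $k_\ell=k$. For a question about $u,v$ in the current quotient $H'$, say that the \emph{predicted} answer is \emph{same} if $A$ connects $u$ and $v$ in $H'$, and \emph{different} otherwise. Suppose $A$ fits $\ell$. Then $A$ is valid at $\ell$, and hence at every state on the path, so every answer \emph{different} on the path is predicted. An unpredicted answer \emph{same} merges two components of $(V(H'),A)$ that meet the image of $W$. The number of such components never increases, so at most $\beta k$ answers are unpredicted. Given $A$, the positions of these answers determine the path. This leaves at most $\sum_{i\le\beta k}\binom{Ck}i\le\Lambda^k$ possibilities.

Taking the expected number of leaves that $A$ fits gives $\frac12(1-p)^kL_k\le\Lambda^k$.
\end{proof}

\subsection*{Step 3: Absence of zeros}

\begin{proposition}\label{zerofree}
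Given $q\in\mathbb C$ and $0<\rho<1-p$, there is $\delta>0$ such that $Z_G(q,z)\ne0$ for all $(p,\delta)$-connected $G$ and all $|z|\le\rho$.
\end{proposition}

\begin{proof}
Choose $\eta\in(0,1)$ with $\rho<(1-p)(1-\eta)^C$. Since $C$ does not depend on $\delta$, we can then take $\delta$ so small that
\begin{equation}\label{choice}
2\sum_{k\ge\lambda_0}\left(\frac{\rho\,\Lambda^2(1+|q|)^\beta}{(1-p)(1-\eta)^C}\right)^k\le\eta .
\end{equation}
We prove by induction on $n\ge2$ that every $(p,\delta)$-connected $G$ satisfies
\begin{equation}\label{ratio}
|Z_G-Z_{G/ab}|\le\eta|Z_{G/ab}|\qquad\text{for all distinct }a,b .
\end{equation}
By Lemma \ref{depth}, each $G_\ell$ is obtained from $G/ab$ by at most $Ck_\ell$ identifications. Each takes place in a $(p,\delta)$-connected graph with fewer than $n$ vertices, and for $n=2$ there are none. So the induction hypothesis gives
\[
|Z_{G_\ell}|\le(1-\eta)^{-Ck_\ell}|Z_{G/ab}| .
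\]
The graph $Q_\ell$ has at most $N+1\le Ck_\ell$ edges, and $r-1\le\beta k_\ell$ by \eqref{r}. Thus \eqref{chrom} gives
\[
|\bar\chi_{Q_\ell}(q)|\le\big(\Lambda(1+|q|)^\beta\big)^{k_\ell}.
\]
Insert these two bounds into Lemma \ref{identity}, and apply Lemma \ref{leaves} and \eqref{choice}. This proves \eqref{ratio}. A graph with one vertex has $Z=1$, so $|Z_G|\ge(1-\eta)^{n-1}$.
\end{proof}

\subsection*{Step 4: The algorithm}

As in Patel and Regts \cite{pr}, the logarithm receives contributions only from connected objects. Here the relevant notion is matroid connectivity.

\begin{proposition}\label{coeff}
If $G$ is $(p,1/50)$-connected, the first $K$ Taylor coefficients of $\log Z_G(q,z)$ at $z=0$ can be computed in time $2^{O(K)}m^{O(1)}$, with constants depending on $p$ and $q$.
\end{proposition}

\begin{proof}
Let $G.A$ be obtained by contracting all edges outside $A$. Call a nonempty set $A$ a \emph{block} if $G.A$ has no loop and no cut vertex. The bonds of $G.A$ are the bonds of $G$ contained in $A$. Two edges lie in the same component of a matroid exactly when they lie in a common cocircuit \cite[Section 4.1]{oxley}. So the blocks containing an edge $e$ are exactly the unions of bonds containing $e$.

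Give each edge its own variable $z_e$. Setting $z_e=0$ contracts $e$. Hence the terms of the power series $\log Z_G$ that involve exactly the variables in $A$ are the same as the corresponding terms of $\log Z_{G.A}$. There are no such terms if $G.A$ has a loop, whose variable does not occur, or a cut vertex, at which $Z_{G.A}$ factorizes. By inclusion--exclusion,
\[
\log Z_G(q,z)\equiv\sum_{\substack{A\text{ a block}\\|A|\le K}}\ \sum_{B\subseteq A}(-1)^{|A\setminus B|}\log Z_{G.B}(q,z)\pmod{z^{K+1}}.
\]
Each inner sum can be computed by brute force in time $2^{O(K)}m^{O(1)}$. It remains to list the blocks of size at most $K$ that contain a given edge $e=ab$ with $a\ne b$.

We first bound their number. Given such a block $A$, color each vertex of $G$ by its image in $G.A$. The edges whose ends have different colors are exactly those of $A$. This coloring leads to a leaf $(H,Q,F)$ with $F\subseteq A$. Each color class is connected by edges outside $A$, so it lies in one component of $H-F$. If $F\ne A$, some component contains at least two color classes. All edges leaving that component start at its terminal, so the class of the terminal would be a cut vertex of $G.A$. Hence $F=A$, and there are at most $\sum_{k\le K}L_k=2^{O(K)}$ such blocks.

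We list the bonds among them by the branching method that Korhonen \cite{korhonen} used for vertex separators. Maintain a connected set $S$ with $a\in S$ and $b\notin S$, and a set $R\subseteq\partial S$. Start from $S=\{a\}$ and $R=\emptyset$. Call $(S,R)$ \emph{feasible} if some bond $\partial X\supseteq R$ of size at most $K$ has $S\subseteq X$ and $b\notin X$. Since $S$ is connected, the bonds separating $b$ from $S$ are the minimal $(\{b\},S)$-cuts. Such a cut contains $R$ exactly when its $\{b\}$-side contains the outer ends of $R$. So Lemma \ref{important} decides feasibility.

If $R=\partial S$, output $R$. Otherwise choose an edge of $\partial S\setminus R$, and either add it to $R$ or add its outer end to $S$. Follow only the feasible branches. The search has depth at most $n+m$, and its leaves correspond bijectively to the required bonds. Finally, take unions with these bonds one at a time, discarding repetitions and sets with more than $K$ edges. Every set kept is a block containing $e$, so the total time is $2^{O(K)}m^{O(1)}$.
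\end{proof}

To finish the proof of Theorem \ref{main}, choose $\rho$ with $1/|y|<\rho<1-p$, and take $\delta\le1/50$ from Proposition \ref{zerofree}. By \eqref{tutte}, $T(G;x,y)\ne0$. By Lemma \ref{taylor}, $K=O(\log(m/\varepsilon))$ Taylor coefficients determine $\log Z_G(q,1/y)$ to within $\varepsilon/4$. Proposition \ref{coeff} computes them in time $(m/\varepsilon)^{O(1)}$. Exponentiating and using \eqref{tutte} gives the FPTAS.\qed

\begin{proof}[Proof of Corollary \ref{lowtemp}]
Let $\rho=(1-p)/2$, take $\delta\le1/50$ from Proposition \ref{zerofree}, and choose $t$ with $(1-c)^t\le\delta$. Form $G'$ by replacing each edge with $t$ parallel edges. Percolation on $G'$ is a union of $t$ independent copies of $G_p$, so $G'$ is $(p,\delta)$-connected. Also $Z_{G'}(q,z)=Z_G(q,z^t)$. Thus $Z_G(q,z)$ has no zeros in $|z|\le\rho^t$, and Proposition \ref{coeff}, applied to $G'$, supplies the coefficients of its logarithm. Lemma \ref{taylor} completes the proof with $y_0=2\rho^{-t}$.
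\end{proof}

\section{Proof of Theorem \ref{iso}}\label{proof2}

We use the random contraction method of Karger and Stein \cite{ks}, always working on a smallest cluster. Start with the partition of $V$ into singletons. At each step, \emph{select} a cluster $K$ with the fewest vertices, breaking ties by a fixed rule. Choose an edge of $\partial K$ uniformly at random, and merge $K$ with the cluster at its other end.

Let $B=\partial X$ be a bond with $k$ edges and $|X|\le n/2$. We bound from below the probability that $X$ is a cluster at some time. For any vertex set $K$ put
\[
a(K)=|\partial K\setminus B|,\qquad b(K)=|\partial K\cap B| .
\]
Consider the modified process that chooses uniformly from $\partial K\setminus B$ and stops when $X$ is a cluster. Until then, each selected cluster $K$ lies on one side of $B$ and has $|K|<|X|$. Both sides are connected, so $a(K)\ge1$ and the process is well defined. Fix one of its runs, and let $\mathcal K$ be the family of selected clusters. The probability of this run in the original process is its probability in the modified process times $e^{-U}$, where
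\[
U=\sum_{K\in\mathcal K}\ln\Big(1+\frac{b(K)}{a(K)}\Big).
\]

\begin{lemma}\label{cost}
For every run, $U\le16kI(G)+8k(1+\ln\lambda)/\lambda$.
\end{lemma}

\begin{proof}
Any two members of $\mathcal K$ are nested or disjoint. If $K'\subsetneq K$ are members, then $|K|\ge2|K'|$, because $K'$ was merged with a cluster at least as large as itself. Say that $K$ has \emph{level} $j$ if $2^j\le|K|<2^{j+1}$. Put $h(K)=\phi(2^{j-1})$ if $j\ge1$, and $h(K)=\lambda$ if $j=0$. For $a,h>0$ and $b\ge0$,
\[
\ln(1+b/a)\le\frac{4b}h+\max\Big(0,\ln\frac h{4a}\Big).
\]
Indeed, $1+b/a\le\max(1,h/(4a))\,(1+4b/h)$. We sum the two terms separately.

Members of one level are disjoint, so their values $b(K)$ sum to at most $2k$. The first terms therefore sum to at most $8k(1/\lambda+I(G))\le16kI(G)$.

The second terms sum to $\int_1^\infty|\mathcal K_t|\,dt/t$, where
\[
\mathcal K_t=\{K\in\mathcal K: a(K)\le t\le h(K)/4\}.
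\]
Fix $t$, let $u=\max(4t,\lambda)$, and view $\mathcal K_t$ as a forest under inclusion. If $K$ is a leaf of this forest, put $K^*=K$. If $K$ has exactly one child $K'$, put $K^*=K\setminus K'$. The sets $K^*$ are pairwise disjoint. Each has $|K|/2\le|K^*|\le n/2$, so $|\partial K^*|\ge h(K)\ge u$. Also $a(K^*)\le2t\le u/2$. Hence $b(K^*)\ge u/2$, and there are at most $4k/u$ such sets. A forest has no more nodes with two or more children than it has leaves, so $|\mathcal K_t|\le8k/u$. The integral is therefore at most
\[
8k\int_1^\infty\frac{dt}{t\max(t,\lambda)}=\frac{8k(1+\ln\lambda)}\lambda .\qedhere
\]
\end{proof}

Sum over the runs and use $1/\lambda\le I(G)$. It follows that $X$ occurs as a cluster with probability at least $e^{-(\kappa-I(G))k}$.

If $2^j\le|X|\le n/2$ and $|\partial X|=k$, then $\phi(2^i)\le k$ for all $i\le j$, so $j+1\le kI(G)$. Hence $|X|<2^{kI(G)}$. In one run of the original process, the clusters containing $v$ have distinct sizes. So at most $e^{kI(G)}$ of the sets being counted occur in any run. Taking expectations shows that there are at most $e^{\kappa k}$ of them.

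Finally, if $u$ and $v$ are disconnected in $G_p$, then some bond separating them has no edge in $G_p$. Its smaller side contains $u$ or $v$. A union bound completes the proof of Theorem \ref{iso}.\qed

\begin{proof}[Proof of Corollary \ref{cheeger}]
Choose $p>0$ with $|y|>1/(1-p)$. As $I(G)\to0$ we have $\lambda\to\infty$ and $\kappa\to0$. So by Theorem \ref{iso}, graphs with sufficiently small $I(G)$ satisfy the hypothesis of Theorem \ref{main}.

Now let $G$ be simple with minimum degree $d\ge2$, and let $|X|\le n/2$. If $|X|\le d/2$, then $|\partial X|\ge d|X|/2$. In any case $|\partial X|\ge\Phi d|X|$. Therefore
\[
I(G)\le\sum_{j\ge0}\Big(\frac2{d\,2^j}+\frac1{\Phi d\max(2^j,d/2)}\Big)\le\frac4d+\frac{2\log_2d+4}{\Phi d^2}.
\]
If $\Phi\ge\xi(\log_2d)/d^2$, then $d\ge\sqrt\xi$ because $\Phi\le1$. Thus $I(G)\le4/\sqrt\xi+6/\xi$, which is at most $\gamma$ for large $\xi$.
\end{proof}

\end{document}
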